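\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,enumerate}

\begin{document}
\title{Hidden sectors with many particles and the regeneration of photons:\\ sharp bounds without sensitivity gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study photon oscillations with a hidden sector containing any number $N$ of axion-like particles and hidden photons, with arbitrary masses and mutual mixing. Interference among these states can cancel the signal of a light-shining-through-walls experiment. We determine how much sensitivity can be lost when the lengths on the two sides of a thin wall are scanned up to $L$. At weak photon coupling, the largest possible ratio of the mean conversion probability to the peak regenerated amplitude is $\min\{N^{3/2},1+hL\}$, up to absolute constants. Here $h$ is at most the mixing rate induced by the magnetic field. We prove the upper bounds with explicit constants and construct sectors that attain this order. For $hL\ll1$ the ratio is below $8$, whatever the number of particles. For the model with one axion-like particle and one hidden photon we obtain a bound without gaps for all masses, correct the regeneration probability, and update the massless limit with ALPS~II.
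\end{abstract}

\section{Introduction}

Light, weakly coupled bosons are a common feature of extensions of the Standard Model. The best studied are axion-like particles (ALPs) and hidden photons (HPs). Both oscillate with photons, and both can be produced and detected in light-shining-through-walls (LSW) experiments \cite{ALPSI,ALPSII}. The resulting limits usually assume a single new particle. Nothing requires a hidden sector to be so simple.

Alvarez, Arias and Maldonado \cite{AAM} considered one ALP coupled to one kinetically mixed HP, following the construction of \cite{JRR}. They solved the three-state oscillations in a magnetic field and derived bounds from ALPS-I and PVLAS. Their exclusion regions are crossed by gaps, and they raised the possibility that oscillations inside the hidden sector reduce the reach of LSW experiments. Related three-state systems appear in \cite{Ejlli,HuangLee}.

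Larger sectors have been studied since. The loss of helioscope sensitivity to many ALPs was discussed in \cite{Anarchy}. De Giorgi, Jaeckel, Monath and Takhistov \cite{GJMT} derived the LSW probability for $N$ ALPs. They showed that it can vanish by interference and that, at fixed total coupling, it is suppressed by $1/N$ in the incoherent regime. They also proposed varying the set-up to identify the states. Jaeckel and Monath \cite{JM} treated $N$ HPs. They found that a coherent part of the signal survives on average behind a thin wall, and they set limits statistically, by drawing masses and couplings from chosen distributions. To our knowledge, no LSW bound is available that holds for \emph{every} hidden sector, nor is it known how well a sector can hide.

In this work we answer both questions for the uniform field and thin wall of \cite{AAM}, with lengths that may be varied. For $N$ hidden states the conversion probability never exceeds $8(N+1)^{3/2}$ times the peak regenerated amplitude. The exponent $3/2$ is optimal, so the worst-case suppression of the LSW probability is $N^{-3}$, far stronger than the incoherent $1/N$. Such hiding, however, requires strong mixing in the magnetic field. Without it, the loss is bounded by a constant.

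The paper is organised as follows. Section \ref{model} introduces the model. In section \ref{prob} we obtain the conversion and regeneration probabilities. In section \ref{analysis} we state and prove the bounds, include a wall of finite thickness, and apply the results to experiments. Section \ref{conclu} contains our conclusions.

\section{The model}\label{model}

Consider vector fields $V^a_\mu$ and pseudoscalars $\phi_i$. We normalise the kinetic terms and choose the basis in which only $V^0_\mu=A_\mu$ couples to electric currents. The remaining $N$ fields are sterile. The Lagrangian is
\begin{equation}
\mathcal L=-\tfrac14V^a_{\mu\nu}V^{a\mu\nu}+\tfrac12(M_V^2)_{ab}V^a_\mu V^{b\mu}
+\tfrac12\partial_\mu\phi_i\partial^\mu\phi_i-\tfrac12(M_\phi^2)_{ij}\phi_i\phi_j
+\tfrac14g_{iab}\,\phi_iV^a_{\mu\nu}\tilde V^{b\mu\nu}.
\end{equation}
Both mass matrices are positive semidefinite, and $M_V^2$ has a null vector, the massless photon.

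A beam of frequency $\omega$, much larger than the masses, travels along $z$. It crosses static magnetic backgrounds $B^b$, which point in one transverse direction and are uniform along the beam. In the usual linearised, relativistic approximation \cite{RS}, and after removing a common phase, the parallel polarisation obeys
\begin{equation}\label{H}
i\partial_z\Psi=H\Psi,\qquad
H=\frac1{2\omega}\begin{pmatrix}M_V^2&0\\0&M_\phi^2\end{pmatrix}
+\frac12\begin{pmatrix}0&G^T\\G&0\end{pmatrix},\qquad G_{ia}=\sum_bg_{iab}B^b .
\end{equation}
For the perpendicular polarisation one sets $G=0$. All our results are statements about eq.~(\ref{H}). The finite size of a magnet changes the background of a massive HP \cite{Ahlers}, but this only changes $G$, which we leave arbitrary.

Besides $N$, we need a number $h\ge0$ such that
\begin{equation}
H\ge-h .
\end{equation}
Since the mass term is non-negative, one can always take $h=\|G\|/2$. In particular $h=0$ if there are only HPs.

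The model of \cite{AAM} has $N=2$. Its hidden photon, in the original basis, is $x_\mu=X_\mu+\tan\chi\,A_\mu$, and the interaction is $\frac14g\phi\,x_{\mu\nu}\tilde x^{\mu\nu}$. With no background for $X_\mu$, as assumed there, and $|\Phi\rangle=\sin\chi|A\rangle+\cos\chi|X\rangle$,
\begin{equation}\label{H2}
H=\frac{m_{\gamma'}^2}{2\omega}|\Phi\rangle\langle\Phi|+\frac{m_\phi^2}{2\omega}|\phi\rangle\langle\phi|
+\beta\big(|\Phi\rangle\langle\phi|+|\phi\rangle\langle\Phi|\big),\qquad
\beta=\frac{gB\sin\chi}{2\cos^2\chi}.
\end{equation}
Taking $\beta\ge0$, we may set $h=\beta$.

\section{Vacuum probabilities}\label{prob}

\subsection{Conversion and regeneration}

Let $\lambda_j$ be the eigenvalues of $H$ and $p_j$ the squared overlaps of its eigenvectors with $|A\rangle$, so that $\sum_jp_j=1$. The survival amplitude of the photon and the total conversion probability are
\begin{equation}
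a(z)=\langle A|e^{-iHz}|A\rangle=\sum_jp_je^{-i\lambda_jz},\qquad P(z)=1-|a(z)|^2 .
\end{equation}
The oscillation zeros of $P$ disappear on averaging over the length:
\begin{equation}\label{Pbar}
\bar P(L)\equiv\frac1L\int_0^LP(z)\,dz=\sum_{j<k}p_jp_k\,w\big((\lambda_j-\lambda_k)L\big),\qquad
w(u)=2\Big(1-\frac{\sin u}{u}\Big).
\end{equation}
The function $w$ is positive for $u\neq0$. From $w(u)\ge u^2/3-u^4/60$ and $|\sin u|\le1$ we get
\begin{equation}\label{wlow}
\min(u^2,4)\le4w(u).
\end{equation}
Thus $\bar P$ vanishes only if the photon does not oscillate at all. An upper bound on $\bar P$ is a bound on the couplings that has no gaps.

A thin wall acts as the projector $Q=1-|A\rangle\langle A|$. For a production length $z_1$ and a regeneration length $z_2$, the LSW probability is $|T|^2$, where
\begin{equation}\label{T}
T(z_1,z_2)=\langle A|e^{-iHz_2}Qe^{-iHz_1}|A\rangle=a(z_1+z_2)-a(z_1)a(z_2).
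\end{equation}
This is Ersak's regeneration term from the theory of unstable states \cite{Ersak}. It vanishes if $a(z)$ is an exponential, so a sector hides by imitating an absorbing medium.

The Cauchy--Schwarz inequality gives $|T|^2\le P(z_1)P(z_2)$, with equality for $N=1$. An exclusion limit needs an inequality in the opposite direction. As a first step, eq.~(\ref{T}) implies $|a(z_1+z_2)|^2\ge|a(z_1)a(z_2)|^2-2|T|$, and hence
\begin{equation}\label{sub}
P(z_1+z_2)\le P(z_1)+P(z_2)+2|T(z_1,z_2)| .
\end{equation}

\subsection{The two-particle case}

The matrix (\ref{H2}) has eigenvalues $0$ and $\lambda_\pm$, with weights $\cos^2\chi$, $\sin^2\chi\cos^2\theta$ and $\sin^2\chi\sin^2\theta$ \cite{AAM}. Here
\begin{equation}
\lambda_\pm=\frac{m_{\gamma'}^2+m_\phi^2}{4\omega}\pm\Delta,\qquad
\Delta=\sqrt{\beta^2+\Big(\frac{m_{\gamma'}^2-m_\phi^2}{4\omega}\Big)^2},\qquad
\cos2\theta=\frac{m_{\gamma'}^2-m_\phi^2}{4\omega\Delta}.
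\end{equation}
Eq.~(\ref{T}) reproduces the regeneration amplitude of \cite{AAM}. The probability quoted there, $(P_{\gamma\to\phi}+P_{\gamma\to\gamma'})^2$, is however only the Cauchy--Schwarz bound, since it omits the relative phase of the two paths through the wall. For massless particles $a(z)=\cos^2\chi+\sin^2\chi\cos\beta z$, and with $\delta=\beta L$,
\begin{equation}\label{Tmassless}
T(L,L)=-\sin^2\chi\,(1-\cos\delta)\big[\sin^2\chi+(2-\sin^2\chi)\cos\delta\big].
\end{equation}
For small $\chi$ this gives $|T|\simeq|\cos\delta|\,P(L)$. Besides the gaps at $\delta=2\pi k$ found in \cite{AAM}, there are zeros near $\delta=\pi/2+k\pi$, where $P\simeq2\chi^2$ is not suppressed. A single run therefore cannot bound the conversion probability, even for $N=2$.

\section{Analysis of observable effects}\label{analysis}

\subsection{A light-shining-through-walls scan}

Suppose that both lengths can be varied up to $L$, with the same field on both sides. Define
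\begin{equation}
\varepsilon=\max_{0\le z_1,z_2\le L}|T(z_1,z_2)|,\qquad \kappa=\max_{0\le z\le L}|1-a(z)| .
\end{equation}
A null result is an upper limit on $\varepsilon$. The quantities $P$, $\varepsilon$ and $\kappa$ start at second order in the couplings of the photon to the hidden states. The term $\kappa^2$ below is thus a fourth-order remainder, which we keep so that the inequalities are exact. We shall prove three statements.

\begin{enumerate}[(I)]
\item Every sector with $N$ hidden states satisfies, for all $z\le L$,
\begin{equation}\label{I}
P(z)\le8(N+1)^{3/2}\,\varepsilon .
\end{equation}
\item Every sector with $H\ge-h$ satisfies, whatever $N$ is,
\begin{align}
\bar P(L)&\le\frac{7.9\,(\varepsilon+\kappa^2)}{1-2.1\,hL}&&\text{if }hL\le\tfrac15,\label{IIa}\\
\bar P(L)&\le16(1+5hL)(\varepsilon+\kappa^2)&&\text{for all }hL.\label{IIb}
\end{align}
\item There is an absolute constant $c_0>0$ with the following property. For all $N\ge1$, $h\ge0$ and $L>0$ there are sectors with at most $N$ hidden states, $H\ge-h$, and arbitrarily small non-zero kinetic mixing, such that
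\begin{equation}\label{III}
\bar P(L)\ge c_0\min\{N^{3/2},1+hL\}\,(\varepsilon+\kappa^2)>0 .
\end{equation}
\end{enumerate}
Together they fix the worst case over all sectors with given $N$ and $h$:
\begin{equation}\label{main}
c_0\min\{N^{3/2},1+hL\}\ \le\ \sup\frac{\bar P(L)}{\varepsilon+\kappa^2}\ \le\ 80\min\{N^{3/2},1+hL\}.
\end{equation}

\medskip
\noindent{\it Bound (I), finitely many states:}

\noindent The idea is that a small signal makes the hidden waves produced in successive slices of the magnet nearly orthogonal, and a space of dimension $N+1$ has no room for many such waves. The counting is that of the Welch bound \cite{Welch}.

Put $K=2(N+1)$, $\ell=z/K$ and $U=e^{-iH\ell}$. The hidden wave produced over one slice is
\[
|\psi\rangle=QU|A\rangle=U|A\rangle-a(\ell)|A\rangle,\qquad\langle\psi|\psi\rangle=P(\ell).
\]
Since $T(\ell,k\ell)=\langle A|U^k|\psi\rangle$, we have for $1\le k\le K-1$
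\begin{equation}
\langle\psi|U^k|\psi\rangle=T\big(\ell,(k-1)\ell\big)-a(\ell)^*\,T(\ell,k\ell),
\end{equation}
whose modulus is at most $2\varepsilon$.

Let $\mathcal G$ be the Gram matrix of the vectors $U^k|\psi\rangle$, $0\le k<K$. Its diagonal entries equal $P(\ell)$, and its other entries are bounded by $2\varepsilon$. Its rank is at most $N+1=K/2$, so $({\rm tr}\,\mathcal G)^2\le\frac K2\,{\rm tr}\,\mathcal G^2$. This gives
\[
K^2P(\ell)^2\le\tfrac K2\big[KP(\ell)^2+4K(K-1)\varepsilon^2\big],
\qquad\text{that is,}\qquad P(\ell)\le2\sqrt{K-1}\,\varepsilon .
\]
Applying eq.~(\ref{sub}) $K-1$ times, we find
\begin{equation}\label{Iexact}
P(z)\le\big[2K\sqrt{K-1}+2(K-1)\big]\varepsilon .
\end{equation}
Finally $\sqrt{K-1}+1\le\sqrt{2K}$, so the bracket is at most $(2K)^{3/2}=8(N+1)^{3/2}$. For a given $z$, only the $2N+1$ runs $(\ell,k\ell)$ were used.

\medskip
\noindent{\it Bound (II), any number of states:}

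\noindent A spectrum bounded from below excludes an exactly exponential $a(z)$, as is known from Khalfin's work \cite{Khalfin}. We need a quantitative version on a finite length. We obtain it from a linear combination of runs to which every eigenstate contributes with the same sign.

Let $u_j=\lambda_jL$ and $\mathcal D=\sum_jp_jw(u_j)$. Since
\begin{equation}\label{PD}
P(z)=\sum_jp_j|1-e^{-i\lambda_jz}|^2-|1-a(z)|^2,
\end{equation}
averaging over $z$ gives $\bar P(L)\le\mathcal D$. With $E(t)=(1-e^{-it})^2$, eq.~(\ref{T}) can be written
\begin{equation}\label{ET}
\sum_jp_jE(\lambda_jz)=T(z,z)+\big(1-a(z)\big)^2 .
\end{equation}
Now choose the weight
\begin{equation}
\mu(\xi)=\begin{cases}6-\frac{34}3i,&0\le\xi\le\frac12,\\[2pt]-2-2i,&\frac12<\xi\le1,\end{cases}
\qquad\int_0^1|\mu|\,d\xi=\frac{\sqrt{370}}3+\sqrt2<7.9,
\end{equation}
and define $\mathcal K(u)={\rm Re}\int_0^1\mu(\xi)E(u\xi)\,d\xi$. By eq.~(\ref{ET}),
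\begin{equation}\label{Kup}
\sum_jp_j\mathcal K(u_j)\le7.9\,(\varepsilon+\kappa^2).
\end{equation}

It remains to compare $\mathcal K$ with $w$. Direct integration gives
\[
F(u)\equiv\int_0^1E(u\xi)\,d\xi=1-\frac{2\sin u}u+\frac{\sin2u}{2u}+i\,\frac{(1-\cos u)^2}u,
\]
and $\mathcal K(u)={\rm Re}\big[(-2-2i)F(u)+(4-\frac{14}3i)F(u/2)\big]$. Write $s=\sin(u/2)$ and $c=\cos(u/2)$. The real and imaginary parts of $F$ contribute, respectively,
\begin{align*}
-2\,{\rm Re}F(u)+4\,{\rm Re}F(u/2)&=w(u)+\frac{10\sin u-\sin2u-16s}{u}=w(u)-\frac{8s(1-c)^2(2+c)}u,\\
2\,{\rm Im}F(u)+\tfrac{14}3\,{\rm Im}F(u/2)&=\frac{8(1-c)^2}u\Big[(1+c)^2+\frac76\Big].
\end{align*}
Therefore
\begin{equation}\label{Kw}
\mathcal K(u)-w(u)=\frac{8(1-c)^2}{u}\,Y,\qquad Y=(1+c)^2+\frac76-s(2+c).
\end{equation}
Using $s\le1-c^2/2$ and $c^3\ge-c^2$,
\[
Y\ge\frac16+c+2c^2+\frac{c^3}2\ge\frac32\Big(c+\frac13\Big)^2\ge0 .
\]
Thus $\mathcal K(u)\ge w(u)$ for all $u\ge0$.

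For $-1/5\le u<0$ we have $Y\le5.5$, $8(1-c)^2\le u^4/8$ and $w(u)\ge0.33u^2$. Eq.~(\ref{Kw}) then gives $\mathcal K(u)\ge(1-2.1|u|)\,w(u)$. All $u_j$ are at least $-hL$, so for $hL\le1/5$
\begin{equation}\label{Klow}
\sum_jp_j\mathcal K(u_j)\ge(1-2.1\,hL)\,\mathcal D .
\end{equation}
Eqs.~(\ref{Kup}) and (\ref{Klow}) prove (\ref{IIa}). Only symmetric runs, $z_1=z_2$, were needed.

For general $h$, take $k=\max(1,\lceil5hL\rceil)\le1+5hL$. Eq.~(\ref{IIa}) applied to the length $L/k$ gives $\bar P(L/k)\le14(\varepsilon+\kappa^2)$. By eq.~(\ref{sub}), $P(kz)\le kP(z)+2k\varepsilon$ for $z\le L/k$. Averaging over these $z$ proves (\ref{IIb}).

\medskip
\noindent{\it Bound (III), sectors that hide:}

\noindent We look for $a(z)$ very close to a linear function. That $|t|$ can be approximated by $n$ trigonometric terms with error of order $n^{-3/2}$ is due to Maiorov, improving on Ismagilov (see \cite{DT}). Here the coefficients must also be positive and the frequencies bounded, so we give the construction.

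We use the approximate Carath\'eodory theorem of Reis and Rothvoss \cite{RR} in the maximum norm. It states that if $v$ is a convex combination of vectors in $[-1,1]^m$ and $1\le k\le m$, then an average of $k$ of those vectors, repetitions allowed, differs from $v$ in each coordinate by at most $C\sqrt{\log(2m/k)/k}$. Here and below $C$ denotes absolute constants.

We claim that for all integers $n,M\ge1$ there is a function
\begin{equation}\label{S}
S(t)=\sum_{i=1}^rb_i(1-\cos\pi k_it),\qquad r\le5n,\quad b_i>0,\quad1\le k_i\le M,
\end{equation}
such that $|S(t)-t|\le\tau\equiv C(n^{-3/2}+M^{-1})$ on $[0,1]$. Start from the Fourier series
\[
t=\sum_{k\ {\rm odd}}\frac4{\pi^2k^2}(1-\cos\pi kt),\qquad0\le t\le1 .
\]
Removing terms with $k>k_0$ changes it by at most $1/k_0$. Remove those with $k>M$, and keep the remaining ones with $k\le n$. Divide the others into blocks $2^jn<k\le2^{j+1}n$, $j\ge0$. The coefficients in block $j$ add up to $W_j\le1/(2^jn)$. Set $n_j=\lfloor2^{-j/2}n\rfloor$. Blocks with $n_j=0$ contain only $k>n^3$, and we remove them too.

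For each remaining non-empty block, take $m_j=2^{j+3}n+1$ equally spaced points of $[0,1]$. By Bernstein's inequality, a cosine polynomial in $\pi t$ of degree at most $2^{j+1}n$ is bounded by twice its maximum modulus on these points. Apply the theorem to the vectors of values of $\cos\pi kt$ at these points. It replaces the block by $n_j$ terms of equal weight $W_j/n_j$, with a uniform error of at most
\[
CW_j\sqrt{\log(2m_j/n_j)/n_j}\ \le\ Cn^{-3/2}\,2^{-3j/4}\sqrt{j+1}.
\]
The sum over $j$ converges, and the number of terms is at most $n+\sum_jn_j<5n$. This proves the claim.

Now put $n=\lfloor N/10\rfloor$ and $M=\lfloor2hL/\pi\rfloor$, and suppose first that $n,M\ge1$ and $\tau\le1/8$. Take $r$ massless HPs $x^l$ and $r$ massless ALPs $\phi_i$, so that $2r\le N$. Let only $x^1$ mix kinetically with the photon, with angle $\chi$, and include the interactions $\phi_i\,x^1_{\mu\nu}\tilde x^{l\mu\nu}$. Only $x^1$ has a background. As in eq.~(\ref{H2}),
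\[
H=\sum_{i,l}\Gamma_{il}\big(|\phi_i\rangle\langle\Phi_l|+|\Phi_l\rangle\langle\phi_i|\big),
\]
where $|\Phi_1\rangle=\sin\chi|A\rangle+\cos\chi|X^1\rangle$ and $|\Phi_l\rangle=|X^l\rangle$ for $l>1$. The couplings can be chosen to give any real matrix $\Gamma$.

Take $\Gamma={\rm diag}(\pi k_i/2L)\,O$, with $O$ orthogonal, $O_{i1}^2=b_i/b$ and $b=\sum_ib_i$. The eigenvalues of $H$ are $0$ and $\pm\pi k_i/2L$, so $H\ge-h$. The survival amplitude is
\[
a(z)=\cos^2\chi+\sin^2\chi\sum_i\frac{b_i}b\cos\frac{\pi k_iz}{2L}=1-\eta\,S\Big(\frac z{2L}\Big),\qquad\eta=\frac{\sin^2\chi}b .
\]
The linear part of $S$ cancels in eq.~(\ref{T}) at order $\eta$, but it does not cancel in $P$. Hence
\[
\varepsilon+\kappa^2\le3\eta\tau+O(\eta^2),\qquad\bar P(L)\ge\eta\Big(\frac12-2\tau\Big)-O(\eta^2).
\]
For small $\chi$ the ratio $\bar P/(\varepsilon+\kappa^2)$ exceeds $1/(13\tau)$, which proves (\ref{III}).

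In the remaining cases ($n=0$, $M=0$ or $\tau>1/8$), $\min\{N^{3/2},1+hL\}$ is bounded by an absolute constant. A single HP with $m_{\gamma'}^2L/2\omega=\pi$ then suffices, because its ratio tends to $1/2$ as $\chi\to0$.

\subsection{Thick walls, finite scans and reversed fields}

Let $\Lambda=\|H\|$, which for weak mixing is $m_{\max}^2/2\omega$. Inside a wall of thickness $d$ the sterile states evolve with $e^{-iQHQd}$. The amplitude $T_d$ therefore satisfies
\[
|T_d(z,z)-T(z,z)|\le\Lambda d\,P(z)\le4\Lambda d\,\mathcal D,
\]
where we used eqs.~(\ref{PD}) and (\ref{wlow}).

Suppose also that only the $J$ symmetric runs $z=(k-\frac12)L/J$, $1\le k\le J$, are made, with $J$ even. Let $\varepsilon_J$ be the largest $|T_d|$ among them. By eq.~(\ref{wlow}), for $0\le\xi\le1$ and $|u|\le\Lambda L$,
\[
|\partial_\xi E(u\xi)|\le2|u|\min(|u|,2)\le4\max(2,\Lambda L)\,w(u).
\]
Replacing $\xi$ by the nearest of these midpoints changes $E(u\xi)$ by at most $2\max(2,\Lambda L)\,w(u)/J$. Inserting both errors in eq.~(\ref{Kup}), we obtain for $hL\le1/5$
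\begin{equation}\label{real}
\bar P(L)\le\frac{7.9\,(\varepsilon_J+\kappa^2)}{1-2.1\,hL-32\Lambda d-16\max(2,\Lambda L)/J},
\end{equation}
whenever the denominator is positive.

If $H$ has a zero eigenvalue of weight $\cos^2\chi$, as in eq.~(\ref{H2}), the Cauchy--Schwarz inequality gives $\kappa^2\le4\sin^2\chi\,\mathcal D$. One may then delete $\kappa^2$ from eq.~(\ref{real}) and subtract $32\sin^2\chi$ from the denominator.

A restriction on $\Lambda d$ cannot be avoided in an $N$-independent bound. Take many HPs with the total mixing $\chi^2$ spread uniformly over $0\le m^2/2\omega\le\Lambda$. At order $\chi^2$, and for $N\to\infty$, $T_d$ is a sum of four Fourier transforms of this distribution, all with arguments at least $d$. Hence $|T_d|\le8\chi^2/(\Lambda d)$, while $\bar P\to2\chi^2$ as $\Lambda\to\infty$.

Finally, statement (III) concerns the standard arrangement, with equal fields on both sides. If all the particles are massless, reversing the field behind the wall sends $H\to-H$. The amplitude becomes
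\begin{equation}\label{rev}
\langle A|e^{iHL}Qe^{-iHL}|A\rangle=P(L)
\end{equation}
for any $N$. A reversed run thus removes the interference zeros of eq.~(\ref{Tmassless}) and exposes the sectors constructed above.

\subsection{Bounds from experiments}

\noindent{\it The two-particle model with a scan:}

\noindent For $N=2$ the bracket in eq.~(\ref{Iexact}) is $12\sqrt5+10<37$. With eq.~(\ref{Pbar}), this gives
\begin{equation}\label{two}
\sin^2\chi\cos^2\chi\big[\cos^2\theta\,w(\lambda_+L)+\sin^2\theta\,w(\lambda_-L)\big]
+\sin^4\chi\,\sin^2\theta\cos^2\theta\,w(2\Delta L)\le37\,\varepsilon .
\end{equation}
This holds for all masses and couplings within eq.~(\ref{H2}), and so covers all the mixing regimes of \cite{AAM} at once. Every term is non-negative and $w(u)\ge1$ for $|u|\ge2$, so no oscillation zeros remain. For instance, in the massless limit all couplings with $\beta L\ge2$ are excluded as soon as $\sin^2\chi\cos^2\chi>37\varepsilon$. For $\beta L\ll1$ and $\chi\ll1$, the constant $37$ can be replaced by $8$.

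\medskip
\noindent{\it Many particles with a scan:}

\noindent Consider ALPs with photon couplings $g_j$ and HPs with kinetic mixings $\chi_j$, without ALP--HP mixing, and put $q_j=m_j^2/2\omega$. At leading order in the couplings, eq.~(\ref{IIa}) implies
\begin{equation}\label{many}
\sum_{\rm ALPs}\Big(\frac{g_jB}{2q_j}\Big)^2w(q_jL)+\sum_{\rm HPs}\chi_j^2\,w(q_jL)\le8\,\varepsilon .
\end{equation}
Since all terms are non-negative, any subset of the particles obeys this bound, regardless of the others. In particular,
\begin{equation}\label{tot}
\Big(\sum_{q_jL\ll1}g_j^2\Big)^{1/2}\le4.9\times\frac{2\sqrt\varepsilon}{BL},\qquad
\Big(\sum_{q_jL\gg1}\chi_j^2\Big)^{1/2}\le2\sqrt\varepsilon .
\end{equation}
The factor $2\sqrt\varepsilon/BL$ is the usual limit on a single light ALP. Additional particles, in any number, thus weaken it by less than a factor of five.

As an illustration, take $\varepsilon=1.7\times10^{-13}$ and $BL=563$~T\,m, the present values for ALPS~II. Eq.~(\ref{tot}) would give $7.3\times10^{-9}$~GeV$^{-1}$ and $8.2\times10^{-7}$. These numbers are projections, not limits: ALPS~II ran at fixed lengths, with $6.3$~m between its magnet strings \cite{ALPSII}.

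\medskip
\noindent{\it Existing data:}

\noindent For the massless two-particle model, $H(z)$ is proportional to $B(z)$. Eq.~(\ref{Tmassless}) then applies to the actual ALPS~II geometry, with
\[
\delta=\frac{\sin\chi}{2\cos^2\chi}\,g\int B\,dz\simeq\frac{g\chi}{3.6\times10^{-3}\ {\rm GeV}^{-1}},
\]
where the integral runs over one string. The published limit for parallel polarisation is $|T|<1.7\times10^{-13}$ at 95\% CL \cite{ALPSII}. For strings of equal polarity and $\chi\ll1$, it excludes
\begin{equation}
2\chi^2(1-\cos\delta)\,|\cos\delta|>1.7\times10^{-13}.
\end{equation}
For opposite polarities, eq.~(\ref{rev}) removes the factor $|\cos\delta|$.

In both cases, for $\chi\gtrsim10^{-5}$, the lower edge of the excluded region is
\begin{equation}
g\tan^2\chi=1.5\times10^{-9}\ {\rm GeV}^{-1}.
\end{equation}
This is about seventy times below the value $10^{-7}$~GeV$^{-1}$ of \cite{AAM}, a gain that is due to the new data. Above the edge, a single run leaves bands of half-width $4\times10^{-7}/\chi$ in $\delta$ around $2\pi k$. For equal polarities it also leaves bands of half-width $9\times10^{-14}/\chi^2$ near $\pi/2+k\pi$. A scan closes both families through eq.~(\ref{two}).

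These are purely laboratory statements. When the new particles escape freely from stars, cooling arguments give stronger constraints on this model \cite{KKV,AAJV}.

\section{Conclusions}\label{conclu}

We have extended the LSW analysis of one ALP and one HP to an arbitrary light sector of such particles, and determined its worst-case sensitivity up to absolute constants. A sector can hide completely from one run. From a thin-wall scan it can hide only by a factor of order $\min\{N^{3/2},1+hL\}$ in amplitude, and this order is attained. A large loss therefore needs both many states and strong mixing in the magnetic field. When $hL\ll1$, the scan bounds the total coupling of any number of particles without assumptions on their distribution.

We have not optimised the constants. It would be useful to find their best values, and the analogue of eq.~(\ref{main}) for a wall that is thick compared with the shortest oscillation length.

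\end{document}
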